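\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Global Light Cone Consistency in Bimetric General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
General relativity is a field theory in Minkowski spacetime only if the curved light cones stay inside the flat ones. Pitts and Schieve suggested that reducing the lapse is enough to arrange this. We prove that it is, globally and with zero shift, for every globally hyperbolic spacetime with Cauchy surface $\mathbb R^n$. No other spacetime admits a consistent Minkowski background. For isolated systems the gauge can preserve the falloff at spatial infinity. We also find a local gauge condition of the kind they asked for: it admits $g=\eta$, avoids their fold, and can be imposed for a finite time by solving a symmetric hyperbolic system.
\end{abstract}

\section*{Introduction}

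In the field formulation of general relativity, the observable metric is a flat background plus a gravitational potential,
\begin{equation}
g_{\mu\nu}=\eta_{\mu\nu}+\sqrt{32\pi G}\,\phi_{\mu\nu}.
\end{equation}
The background can be taken seriously only if signals respect its null cones. This is the \emph{causality principle}: every $g$-causal vector must be $\eta$-causal. The principle holds \emph{stably} if every $g$-causal vector is $\eta$-timelike. A diffeomorphism applied to $g$ alone changes the relation between the cones, so one must ask whether some gauge obeys the principle on the whole spacetime at once.

We settle this question with the shift held at zero, for fields of any strength (Theorem 1 and Corollaries 1 and 2). We then turn to enforcing the principle by a local equation (Theorem 2), and show that no such rule can be differentiable at flat spacetime (Proposition 3).

Spacetimes are smooth, connected and time-oriented, with dimension $n+1$ and signature $(-+\cdots+)$. The proofs use neither field equations nor energy conditions.

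\section*{Previous Work on the Relationship of the Null Cones}

Penrose showed that the Schwarzschild cones cannot lie inside Minkowski cones if the two null infinities are identified \cite{Penrose}. We shall match the metrics at spatial infinity only. In linearized gravity, the null energy condition narrows the cones in the de Donder gauge when there is no incoming radiation \cite{VBL}, although this conclusion depends on the gauge \cite{GaoWald}. A nonlinear version in that gauge has been conjectured \cite{ABJ}; we do not address it.

Pitts and Schieve \cite{PS1,PS2} reduced the stable principle to the requirement that the temporal eigenvalue of $g$ with respect to $\eta$ be less than the spatial ones. They noted that the principle implies global hyperbolicity. They also argued that a consistent gauge on one slice can be continued by reducing the lapse, provided that there are no global difficulties, and they offered this as a plausibility argument. Finally, they observed that the surface bounding the temporal eigenvalue has a fold passing through $g=\eta$. They asked whether a gauge condition containing derivatives could avoid it.

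On the geometrical side, a globally hyperbolic spacetime has a zero-shift splitting through any smooth spacelike Cauchy hypersurface \cite{BernalSanchez}, and has splittings with bounded lapse \cite{MullerSanchez}. In the other direction, a uniform lower bound on the slice metrics by a complete metric, with lapse and shift suitably bounded, implies global hyperbolicity \cite{CBC,Sanchez}. Call a smooth function $t$ \emph{temporal} if $dt(v)>0$ for all future causal vectors $v$. The closest earlier result, which we shall use, is due to Bernard and Suhr \cite[Theorem 1]{BS}.

\medskip\noindent
\textbf{(BS)} \emph{Let $S$ be a smooth spacelike Cauchy hypersurface of $(M,g)$, and let $\hat g$ be any Riemannian metric on $M$. There is a temporal function $t$, vanishing on $S$, with $dt(v)\ge |v|_{\hat g}$ for all future causal $v$.}
\medskip

If an uncontrolled shift is acceptable, (BS) already yields consistent cones. One fixes spatial coordinates $x$ along any timelike flow and then takes $\hat g$ complete and larger than $\sum(dx^i)^2$. We do not claim that consequence as new. It gives no control at spatial infinity, and it does not continue a given gauge.

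With zero shift this argument becomes circular. The spatial coordinates are now dragged along the normals of the unknown time function, and reducing the lapse unevenly can focus those normals. For compact slices a reparametrization of time avoids the problem. For noncompact slices the focusing must be controlled, and that is our main task.

\section*{Kinematic Progress: Stretching the Cones Globally}

Let $T$ be a temporal function vanishing on a spacelike hypersurface $\Sigma$. Carrying the points $x\in\Sigma$ along the normals to the level sets of $T$ gives a \emph{normal chart} $(T,x)$. Given a Riemannian metric $h$ on $\Sigma$, we compare
\begin{equation}
g=-N^2dT^2+\gamma_T \qquad\text{with}\qquad \eta=-dT^2+h .
\end{equation}
For $\Sigma=\mathbb R^n$ and $h=\delta$, the metric $\eta$ is Minkowski's. The temporal eigenvalue of $g$ is $N^2$, and the spatial eigenvalues $\lambda_i$ are those of $\gamma$ with respect to $h$. The stable causality principle is therefore
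\begin{equation}\label{stable}
N^2h<\gamma .
\end{equation}
We call the chart \emph{stable} where (\ref{stable}) holds. We call it \emph{global} if $T$ takes every real value along each inextendible causal curve. A global chart is a diffeomorphism $M\to\mathbb R\times\Sigma$.

\medskip\noindent
\textbf{Theorem 1.} \emph{Let $\Sigma$ be a smooth spacelike Cauchy hypersurface of $(M,g)$, and let $h$ be any Riemannian metric on $\Sigma$.}

\emph{(a) For every smooth $N_0>0$ with $N_0^2h<\gamma_0$, there is a global normal chart, stable everywhere, with $T=0$ and $N=N_0$ on $\Sigma$.}

\emph{(b) More generally, let $S_\pm$ be smooth spacelike Cauchy hypersurfaces with $\Sigma\subset D=J^+(S_-)\cap J^-(S_+)$. Let $T_0$ be temporal near $D$ and vanish on $\Sigma$, and suppose that its normal chart is stable on $D$. Then there is a global normal chart, stable everywhere, whose time $T$ agrees with $T_0$ to all orders on $D$.}
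\medskip

The normal line through any point of $D$ reaches $\Sigma$ within $D$, so the hypothesis of (b) makes sense. Part (a) is the case $S_\pm=\Sigma$ and $T_0=ft$, where $t$ comes from (BS) and $f>0$ is chosen to give the lapse $N_0$. We prove (b) in four steps.

\medskip\noindent
\emph{Step 1: How the cones change along the normals.}
In any normal chart, let $\nu=-N\nabla T$ be the future unit normal, so that $\partial_T=N\nu$. Take $E\in T_x\Sigma$ with $h(E,E)=1$, and carry it along the normal line with constant components. Put
\[
q=\ln\frac{\gamma(E,E)}{N^2},\qquad e=\frac{E}{\sqrt{\gamma(E,E)}} .
\]
Stability means that $q>0$ for every such $E$.

Write $\nabla^2$ for the Hessian with respect to $g$. Since $E$ commutes with $\partial_T$ and $dT(E)=0$,
\[
\partial_T\,\gamma(E,E)=2N\,g(\nabla_E\nu,E)=-2N^2\,\nabla^2T(E,E).
\]
Differentiating $N^{-2}=-g(\nabla T,\nabla T)$ gives $\partial_T\ln N^{-2}=2N^2\,\nabla^2T(\nu,\nu)$. Hence
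\begin{equation}\label{q}
\partial_Tq=2N^2\,\nabla^2T(\nu+e,\,\nu-e).
\end{equation}
Both $\nu+e$ and $\nu-e$ are future null. So the cones narrow wherever the Hessian of $T$ is positive on pairs of future causal vectors. The direction of $\nu$ depends on $T$ in a way that is hard to control, but this sufficient condition does not involve $\nu$. We shall arrange it outside a thin layer.

\medskip\noindent
\emph{Step 2: The layer.}
Extend $T_0$ to a smooth function on $M$, unchanged near $D$. Choose a complete Riemannian metric $\hat g$, with norm $|\cdot|$, and let $t$ be given by (BS) for $S_+$. Then $M^+=J^+(S_+)=\{t\ge0\}$. By completeness, $t\to\infty$ along every future inextendible causal curve.

Smoothing the $\hat g$-distance from a point and rescaling gives a smooth proper function $r\ge0$ with $|dr|\le\frac12$ \cite{GreeneWu}. Put $u=t+r$. Let $\mathcal K$ be the set of future causal vectors $k$ with $dt(k)=1$. For $k\in\mathcal K$,
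\[
|k|\le1,\qquad \tfrac12\le du(k)\le\tfrac32 .
\]

The sets $M^+\cap\{u\le s\}$ are compact. We can therefore choose a nondecreasing function $B\ge1$ and positive nonincreasing functions $\mu$, $a$ and $\theta\le1$ on $[0,\infty)$ with the following properties.
\begin{itemize}
\item[(i)] On $M^+$, each of $|dT_0|$, $|\nabla^2T_0|$, $|\nabla^2t|$ and $|\nabla^2u|$ is at most $B(u)$.
\item[(ii)] On $S_+$, the chart of $T_0$ has $q\ge\mu(u)$ for every $E$.
\item[(iii)] In the layer $L=\{0\le t\le\theta(u)\}$, one has $dT_0(k)\ge a(u)$ for all $k\in\mathcal K$.
\item[(iv)] $2B(s+2)\,\theta(s)<a(s+2)\,\mu(s)$ for all $s\ge0$.
\end{itemize}
To obtain (iii), take a closed neighborhood $V$ of $S_+$ in $M^+$ on which $T_0$ is temporal. Let $a(s)$ be a positive lower bound for $dT_0(k)$ over the compact set $V\cap\{u\le s\}$. On the compact set $(M^+\setminus\operatorname{int}V)\cap\{u\le s\}$, the function $t$ has a positive lower bound; take $\theta(s)$ below it. Then $L\subset V$. Decreasing $\theta$ further gives (iv) and preserves (iii).

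\medskip\noindent
\emph{Step 3: The time function.}
We use the familiar device of gaining convexity by exponentiation. Choose a smooth convex function $\Phi$ on $\mathbb R$ with $\Phi'\ge128B$ and $\Phi\ge1/\theta$ on $[0,\infty)$. This is possible because $B$ and $1/\theta$ are locally bounded. Define
\begin{equation}
\Theta_+=\exp W,\qquad W=\Phi(u)-\frac1t\qquad (t>0),
\end{equation}
and $\Theta_+=0$ for $t\le0$. This function is smooth and vanishes to all orders on $J^-(S_+)$.

For $t>0$, put $w=\frac12\Phi'(u)+t^{-2}$, so that $w\ge64B\ge64$. For $k,l\in\mathcal K$ at the same point, we have $dW(k)\ge w$ and
\begin{align*}
\nabla^2W(k,l)&=\Phi''\,du(k)\,du(l)+\Phi'\,\nabla^2u(k,l)+t^{-2}\,\nabla^2t(k,l)-2t^{-3}\\
&\ge-2Bw-2w^{3/2}\ \ge\ -\tfrac12w^2 .
\end{align*}
Since $\nabla^2\Theta_+=\Theta_+(dW\otimes dW+\nabla^2W)$, it follows that
\[
d\Theta_+(k)\ge w\,\Theta_+,\qquad \nabla^2\Theta_+(k,l)\ge\tfrac12w^2\,\Theta_+ .
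\]
On $M^+\setminus L$ we have $1/t<1/\theta(u)\le\Phi(u)$, and so $\Theta_+>1$.

Construct $\Theta_-$ from $S_-$ and $-T_0$ in the same way, with the time orientation reversed, and set
\[
T=T_0+\Theta_+-\Theta_- .
\]
Then $T$ agrees with $T_0$ to all orders on $D$, and $T=T_0+\Theta_+$ on $M^+$. By (i) and (iii), for $k,l\in\mathcal K$,
\begin{align}
dT(k)&\ge a(u), & \nabla^2T(k,l)&\ge-B(u) &&\text{in } L,\label{in}\\
dT(k)&\ge 1, & \nabla^2T(k,l)&>0 &&\text{in } M^+\setminus L.\label{out}
\end{align}
With the time-reversed estimates, this shows that $T$ is temporal on all of $M$. A future inextendible causal curve eventually has $t>1$. From then on it lies outside $L$, so $T\to\infty$ along it by (\ref{out}). Likewise $T\to-\infty$ to the past. Thus $T$ vanishes exactly on $\Sigma$, and its normal chart is global.

\medskip\noindent
\emph{Step 4: Stability.}
On $D$ the chart is that of $T_0$, which is stable. Follow a normal line to the future of the point $p$ where it crosses $S_+$, using $t$ as parameter. Let $k_\pm$ and $k_0$ be the positive multiples of $\nu\pm e$ and $\nu$ that lie in $\mathcal K$. Since $dT(k_0)=1/(N\,dt(\nu))$, equation (\ref{q}) becomes
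\begin{equation}\label{qt}
\frac{dq}{dt}=2\kappa\,\frac{\nabla^2T(k_+,k_-)}{dT(k_0)},\qquad
\kappa=\frac{dt(\nu+e)\,dt(\nu-e)}{dt(\nu)^2}\in(0,1].
\end{equation}

Put $s=u(p)$. Along the line $t$ increases and $\theta(u)$ does not, so the line lies in $L$ only during an initial interval. On that interval $t\le\theta(s)\le1$, and hence $u\le s+2$. By (\ref{in}), (\ref{qt}), (ii) and (iv), throughout that interval
\[
q\ \ge\ \mu(s)-\frac{2B(s+2)}{a(s+2)}\,\theta(s)\ >\ 0 .
\]
Afterwards $q$ increases, by (\ref{out}) and (\ref{qt}). So the chart is stable on $J^+(S_+)$. The time-reversed argument covers $J^-(S_-)$. \hfill$\square$

\medskip
The difference $dT-dT_0$ is everywhere zero or positive on future causal vectors. So wherever $T_0$ was already temporal, the construction can only reduce the lapse. Theorem 1 thus proves the continuation claim of \cite{PS1,PS2}.

Taking $h$ complete also gives a converse to the criteria of \cite{CBC,Sanchez}. Every globally hyperbolic spacetime is conformal to a metric $-dT^2+\tilde\gamma_T$ on $\mathbb R\times\Sigma$ with $\tilde\gamma_T>h$ for all $T$.

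\section*{Which Spacetimes Fit into Minkowski Spacetime}

\noindent
\textbf{Corollary 1.} \emph{A spacetime obeys the causality principle for some background isometric to Minkowski spacetime if and only if it has a smooth spacelike Cauchy hypersurface diffeomorphic to $\mathbb R^n$. In that case the principle can be made to hold stably and with zero shift.}

\medskip\noindent
\emph{Proof.} Sufficiency is Theorem 1(a) with $h=\delta$. Necessity is the observation of \cite{PS2}. An inertial slice of $\eta$ is $g$-spacelike, and every inextendible $g$-causal curve, being $\eta$-causal, crosses it exactly once. \hfill$\square$

\medskip
It is not enough for $M$ to be globally hyperbolic and diffeomorphic to $\mathbb R^4$, because its Cauchy surfaces need not then be $\mathbb R^3$ \cite{NewmanClarke}. If the flat background is allowed to be incomplete, much less is needed. Every noncompact connected orientable $3$-manifold immerses in $\mathbb R^3$ \cite{Whitehead} and so carries a flat $h$. Theorem 1 then supplies a stable flat background for every spacetime with such a Cauchy surface.

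The lapse built in Step 3 collapses rapidly at large distances, which is undesirable for an isolated system. Part (b) of the theorem repairs this.

\medskip\noindent
\textbf{Corollary 2.} \emph{Let $\Sigma\cong\mathbb R^n$ be a smooth spacelike Cauchy hypersurface with coordinates $x$. Suppose that an open region of $M$ has coordinates $(y^0,y)$ ranging over $\rho=|y|>R$, $|y^0|<c_0\rho$, in which $\Sigma$ is $\{y^0=0\}$ and $y=x$ on $\Sigma$. Suppose that in these coordinates, for some $\alpha>0$,
\[
|g_{\mu\nu}-\operatorname{diag}(-1,1,\dots,1)|+\rho\,|\partial g_{\mu\nu}|=O(\rho^{-\alpha}).
\]
Then there are a constant $c>0$ and a global normal chart, stable everywhere for $h=\delta$, in which $g-\eta=O(|x|^{-\alpha})$ as $|x|\to\infty$, uniformly for $|T|\le c|x|$.}

\medskip\noindent
\emph{Proof.} Let $y^0$ increase to the future. For large $\rho$, put $T_0=y^0(1+C\rho^{-\alpha})$. On $\Sigma$,
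\[
N^{-2}\gamma=(1+C\rho^{-\alpha})^2\,\big(\delta+O(\rho^{-\alpha})\big),
\]
where the error term does not depend on $C$. Fix $C$ so that $q\ge|x|^{-\alpha}$ on $\Sigma$ for large $|x|$.

By a partition of unity, join $T_0$ to a temporal function that vanishes on $\Sigma$ and has small lapse on the remaining compact part of $\Sigma$. Stability on $\Sigma$ is a lower bound on $dT_0(\nu)=1/N$, so it survives this interpolation.

In the far region,
\[
N=1+O(\rho^{-\alpha}),\qquad \nu=\partial/\partial y^0+O(\rho^{-\alpha}),\qquad \nabla^2T_0=O(\rho^{-\alpha-1}).
\]
Let $c_1\le\min(c_0/4,1/2)$. For large $|x|$, the normal line from $x$ stays in this region, with $|x|/2\le\rho\le2|x|$, as long as $|T_0|\le c_1|x|$. By (\ref{q}), the rate of change of $q$ along it is at most $C'|x|^{-\alpha-1}$, with $C'$ independent of $c_1$. Take $c_1<1/C'$. Then $0<q=O(|x|^{-\alpha})$ on these segments, for every $E$. So the chart is stable there, and $g-\eta=O(|x|^{-\alpha})$.

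Now choose a smooth $\psi(x)>0$ with $|d\psi|\le\frac12$, equal to $c_1|x|$ minus a constant for large $|x|$. Take it small enough that the chart exists and is stable on $D=\{|T_0|\le\psi(x)\}$.

Causal curves in $D$ have coordinate speed less than $1$. Along them $T_0-\psi$ therefore increases at least half as fast as $T_0$, and the graph $S_+=\{T_0=\psi\}$ is spacelike. A future inextendible causal curve from $\Sigma$ stays in a compact part of $D$ until it reaches $S_+$, so it does reach $S_+$. A past-directed causal curve from $S_+$ stays in $D$, strictly below $S_+$, until it reaches $\Sigma$. Hence every inextendible causal curve meets $S_+$ exactly once.

The same holds for $S_-=\{T_0=-\psi\}$, and $D=J^+(S_-)\cap J^-(S_+)$. Theorem 1(b) extends the chart from $D$ to $M$, and we may take $c=c_1/2$. \hfill$\square$

\medskip
The hypothesis holds with $\alpha=1$ for maximal developments of data that agree with a standard Schwarzschild or Kerr slice outside a compact set. For general asymptotically flat vacuum data, regions of this shape are provided by the boost theorem \cite{COM}. No assumption is made on the strength of the field in the interior.

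\section*{Dynamic Progress: Avoiding the Fold}

From now on $h=\delta$. The bounding surface $N^2=\min_i\lambda_i$ is folded where the two lowest eigenvalues meet. In its place we propose zero shift together with
\begin{equation}\label{gauge}
\det\big(N^{-2}\gamma-\delta\big)=\sigma^n,\qquad N^2\delta\le\gamma,
\end{equation}
where $\sigma\ge0$.

As $N^2$ rises from $0$ to $\lambda_{\min}$, the product $\prod_i(\lambda_i/N^2-1)$ falls strictly from $\infty$ to $0$. So (\ref{gauge}) has exactly one solution $N(\gamma,\sigma)$, and
\[
\frac{\lambda_{\min}}{1+\sigma}\le N^2\le\lambda_{\min}.
\]
For $\sigma=0$ this is the folded surface. For $\sigma>0$ the inequality (\ref{stable}) is strict. Put $Q=(\gamma-N^2\delta)^{-1}$, which is then positive definite. Differentiating the logarithm of (\ref{gauge}), and using $Q^{ij}(\gamma_{ij}-N^2\delta_{ij})=n$, shows that $N$ is smooth in $(\gamma,\sigma)$, with
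\begin{equation}\label{F}
F^{ij}:=\frac{\partial N}{\partial\gamma_{ij}}=\frac{N\,Q^{ij}}{2\,Q^{kl}\gamma_{kl}}\quad\text{positive definite}.
\end{equation}
There is thus no fold for $\sigma>0$, and no delta function force.

Two choices of $\sigma$ make (\ref{gauge}) a local condition that is satisfied by $g=\eta$.
\begin{itemize}
\item[(A)] Let $\sigma$ be independent of time. The condition is then $\partial_T\det(N^{-2}\gamma-\delta)=0$, and the initial lapse is free. If (\ref{stable}) holds initially, it holds as long as the solution is smooth, because the determinant cannot reach zero.
\item[(B)] Let $\sigma=\ell^2|\mathrm{Riem}|$, where $\ell$ is a fixed length and the norm is that of $g+2\nu\otimes\nu$. The fold is then avoided where the curvature is nonzero and approached as the curvature vanishes. This is the behavior sought in \cite{PS1}.
\end{itemize}
Choice (A) resembles the hyperbolic slicings of Bona and Mass\'o \cite{BM}, in which the lapse responds to $\det\gamma$ alone. A gauge condition is useful only if it can be imposed, which we now prove.

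\medskip\noindent
\textbf{Theorem 2.} \emph{(a) Let $\Sigma$ be a spacelike hypersurface, with coordinates $x$, in any spacetime. Let $\sigma$ be a smooth positive function of $x$ and of the unit normal $\nu$, including its base point. Near $\Sigma$ there is a unique normal chart satisfying (\ref{gauge}), and it is stable. For choice (A) the characteristic speeds of the gauge equation do not exceed the speed of light.}

\emph{(b) Let $g_\epsilon$ be a smooth family of metrics near a compact subset $\Omega$ of an inertial slice, with $g_0=\eta$. Suppose that $\sigma=\epsilon\,\hat\sigma(\epsilon,x,\nu)$ for $\epsilon>0$, where $\hat\sigma$ is smooth and positive near $\epsilon=0$. Then there is $\tau>0$ such that, for all small $\epsilon>0$, the chart exists on $[-\tau,\tau]\times\Omega$. In it $g_\epsilon=\eta+O(\epsilon)$, together with all derivatives.}
\medskip

For (A), part (b) applies to every family if one takes $N_0=1-C\epsilon$ with $C$ large. For (B), it applies whenever the linearized curvature has no zero on $\Omega$.

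\medskip\noindent
\emph{Proof.} (a) The inverse $Y(T,x)\in M$ of the chart must solve
\begin{equation}\label{Y}
\partial_TY=N(\gamma,\sigma)\,\nu=:\mathcal F(x,Y,P),\qquad P_j=\partial_jY,
\end{equation}
with $Y(0,\cdot)$ the inclusion of $\Sigma$. Here $\gamma_{ij}=g(P_i,P_j)$, and $\nu$ is the future unit normal to the $P_j$. Conversely, a solution of (\ref{Y}) defines a normal chart near $\Sigma$, because $\partial_TY$ is transverse to $\Sigma$.

We compute the matrices $\mathcal A^j=\partial\mathcal F/\partial P_j$. Vary $P_j$ by $\xi_j(z\nu+b^iP_i)$, and move indices with $\gamma$. To first order, $\gamma_{ij}$ changes by $\xi_ib_j+\xi_jb_i$, and $\nu$ changes by $z\,\xi^iP_i$. Therefore
\begin{equation}\label{symbol}
\mathcal A^j\xi_j:\ (z,\,b_j)\ \longmapsto\ \big(c^i\xi_i\,z+2F^{ij}\xi_ib_j,\ \ N\xi_j\,z\big),
\end{equation}
where the coefficients $c^i$ come from the dependence of $\sigma$ on $\nu$. For every $\xi$, this map is symmetric with respect to the quadratic form
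\begin{equation}\label{sym}
Nz^2+2F^{ij}b_ib_j ,
\end{equation}
which is positive definite by (\ref{F}).

Now treat the $P_k$ as independent unknowns, with initial values $\partial_kY(0,\cdot)$, in the system
\[
\partial_TY=\mathcal F+\mathcal A^j(\partial_jY-P_j),\qquad
\partial_TP_k=\mathcal A^j\partial_jP_k+\mathcal F_YP_k+\mathcal F_{x^k}.
\]
This system is quasilinear, and (\ref{sym}) is a smooth symmetrizer for each of its blocks. Such a system has a unique local smooth solution for smooth data, with finite propagation speed \cite[Chapter 16]{Taylor}.

The differences $\Delta_k=P_k-\partial_kY$ obey
\[
\partial_T\Delta_k=\mathcal A^j\partial_j\Delta_k+\mathcal F_Y\Delta_k+(\partial_k\mathcal A^j)\Delta_j .
\]
This is a linear symmetric hyperbolic system with zero data, so $\Delta_k=0$ and (\ref{Y}) holds. Every solution of (\ref{Y}) solves the enlarged system, which gives uniqueness. The local solutions therefore fit together along $\Sigma$.

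For (A) we have $c^i=0$. The nonzero eigenvalues $\omega$ of (\ref{symbol}) then satisfy
\[
\omega^2=2NF^{ij}\xi_i\xi_j=N^2\,\frac{Q^{ij}\xi_i\xi_j}{Q^{kl}\gamma_{kl}}\le N^2\gamma^{ij}\xi_i\xi_j ,
\]
because the eigenvalues of $Q\gamma$ are positive and so are bounded by its trace.

(b) Put $Y=(T,x)+\epsilon Z$. Then $\gamma=\delta+\epsilon\Gamma$ and $\nu=\partial_0+\epsilon\Lambda$, where $\Gamma$ and $\Lambda$ are smooth in $(\epsilon,T,x,Z,\partial_jZ)$. Write $N^{-2}=1+\epsilon m$. Condition (\ref{gauge}) becomes
\[
\det(\Gamma+m\gamma)=\hat\sigma^n,\qquad \Gamma+m\gamma>0 .
\]
This determines $m$ uniquely. It does so smoothly for $\epsilon$ in a full neighborhood of $0$, because the $m$-derivative of the determinant is positive. Equation (\ref{Y}) now reads
\[
\partial_TZ=\epsilon^{-1}(N\nu-\partial_0),\qquad Z|_{T=0}=0,
\]
and its right side is smooth across $\epsilon=0$.

For $\epsilon\ne0$ its principal matrices are the $\mathcal A^j$ computed above. Formula (\ref{F}) is unchanged when $Q$ is replaced by its multiple $(\Gamma+m\gamma)^{-1}$. So (\ref{sym}) remains a smooth positive definite symmetrizer across $\epsilon=0$.

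Treat $\epsilon$ as one more spatial variable, on which no derivative acts. The argument of (a) then gives a smooth $Z$ near the compact set $\{\epsilon=0,\ T=0,\ x\in\Omega\}$. Thus $Y^*g_\epsilon$ is smooth in $(\epsilon,T,x)$ and equals $\eta$ at $\epsilon=0$, which proves the claim. \hfill$\square$

\medskip
The weak field limit in (b) is one-sided. For $\epsilon<0$ one must apply the theorem to the reversed family, and the two halves generally meet in a corner. No choice of gauge can remove that corner. The following simple statement extends the observation in \cite{PS2} that plane waves violate the principle in the de Donder gauge.

\medskip\noindent
\textbf{Proposition 3.} \emph{Let $n\ge3$, and let $g_\epsilon=\eta+\epsilon\dot g+O(\epsilon^2)$ be a smooth family. Suppose that the maps $Y_\epsilon=\mathrm{id}+\epsilon\zeta+o(\epsilon)$, with the error locally small in $C^1$, make $Y_\epsilon^*g_\epsilon$ obey the causality principle for both signs of $\epsilon$. Then the linearized Weyl tensor of $\dot g$ vanishes.}

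\medskip\noindent
\emph{Proof.} An $\eta$-null vector $v$ cannot be timelike for $Y_\epsilon^*g_\epsilon$, since nearby $\eta$-spacelike vectors would then be timelike too. Hence
\[
0\le (Y_\epsilon^*g_\epsilon)(v,v)=\epsilon\,(\dot g+\mathcal L_\zeta\eta)(v,v)+o(\epsilon)
\]
for both signs of $\epsilon$. So $\dot g+\mathcal L_\zeta\eta$ vanishes on the null cone and is a pointwise multiple of $\eta$. The linearized Weyl operator annihilates such multiples, and it annihilates $\mathcal L_\zeta\eta$. Both facts hold for distributions, so no further smoothness is needed. \hfill$\square$

\medskip
Theorem 2 is local in time, and for choice (B) it requires nonzero curvature. Hyperbolic slicings can develop gauge shocks \cite{Alcubierre}, and we do not claim that (\ref{gauge}) is free of them. However, a solution on a slab between two spacelike Cauchy hypersurfaces can always be continued by Theorem 1(b), at the price of giving up (\ref{gauge}) outside the slab.

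In particular, the Schwarzschild radius presents no obstacle. The maximal globally hyperbolic development of any smooth data on $\mathbb R^3$, including the interior of any black hole that forms, fills Minkowski spacetime with consistent cones. Causal curves reach its singularities and Cauchy horizons only at infinite background time.

\end{document}
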